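\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{Cap}
\newcommand{\CF}{\textup{(C$_F$)}}
\newcommand{\CapF}{\textup{(Cap$_F$)}}
\newcommand{\EF}{\textup{(E$_F$)}}

\begin{document}

\title[Integral tests for uniqueness of supersolutions]{Integral tests for the uniqueness of non-negative supersolutions on metric measure spaces}
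\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality $-\Delta u\ge f(u)$ for a regular Dirichlet form, local or not, and prove a lower bound for the level sets of Green potentials. It yields integral tests, in terms of capacity or volume, for the uniqueness of non-negative supersolutions. They hold for general superlinear $f$ and general space-time scaling, without volume doubling, Harnack inequality or heat kernel estimates. We also prove a converse under a heat kernel upper bound. In the setting of Biswas and Lierl we obtain a necessary and sufficient condition for every continuous non-decreasing nonlinearity, in the whole space and in exterior domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with the following question. Let $\Delta$ be the generator of a regular Dirichlet form on a metric measure space. When is $u=0$ the only non-negative supersolution of
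\begin{equation}\label{main}
-\Delta u\ge f(u)
\end{equation}
in the whole space, or outside a compact set? Our aim is to answer it by integral tests that are sharp and need very little regularity of the space.

For $f(t)=t^p$, $p>1$, in $\mathbb R^n$, $n\ge3$, uniqueness holds exactly when $p\le n/(n-2)$; see \cite{GS81,MP}. The corresponding condition on a general $f$ was found in \cite{AGQ}. Let $V(r)$ be the volume of the ball of radius $r$ about a fixed point $o$. On complete manifolds, Grigor'yan and Sun \cite{GS14} proved uniqueness when $V(r)\lesssim r^{2p/(p-1)}(\log r)^{1/(p-1)}$. Grigor'yan, Sun and Verbitsky \cite{GSV} showed that, under volume doubling and two-sided Green function bounds, uniqueness is equivalent to
\begin{equation}\label{GSVtest}
\int^\infty \frac{r^{2p-1}}{V(r)^{p-1}}\,dr=\infty .
\end{equation}
They conjectured that \eqref{GSVtest} is sufficient on every complete manifold. This was proved in 2026 by Qin and Sun \cite{QS}. The graph version, with a test in terms of capacities, is due to Gu, Hao, Huang and Sun \cite{GHHS}, and the version for fractional powers of these Laplacians to Cheng \cite{Cheng}. These results concern power nonlinearities. They rely on a distance function with bounded gradient, which ties them to the time scale $r^2$ of the underlying Laplacian.

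On fractals the mean exit time $F(r)$ from a ball is typically much larger than $r^2$. For such spaces Biswas and Lierl \cite[Theorem 4.1]{BL} proved uniqueness for $f(t)=t^p$ when $F(r)/V(r)$ and $V(r)/F(r)^{p/(p-1)}$ tend to zero along a common sequence. They assume strong locality, transience, volume doubling and reverse doubling, the elliptic Harnack inequality, and two-sided exit time bounds. If $V(r)\simeq r^\alpha$ and $F(r)=r^\beta$, their condition is $p<\alpha/(\alpha-\beta)$, so the critical exponent is not covered.

In Section~\ref{S-uni} we show that, for $f(t)=t^p$, uniqueness follows from
\begin{equation}\label{voltest}
\int^\infty\frac{F(r)^p}{V(r)^{p-1}}\,\frac{dr}{r}=\infty
\end{equation}
on \emph{any} regular Dirichlet space in which the mean exit time from $B(o,r)$ is at least of order $F(r)$. In place of the exit time bound one may assume that the balls $B(o,r)$ have suitable cutoff functions. Every complete manifold and every locally finite graph with its normalized Laplacian has them, with $F(r)=r^2$. We then obtain the stronger test
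\[
\int^\infty F(r)\,\cp(B(o,r))^{1-p}\,\frac{dr}{r}=\infty .
\]
Both tests are proved for general superlinear $f$ (Theorem~\ref{T-main}). In this form they are, as far as we know, new even on manifolds and graphs. The volume test extends to fractional powers of $\Delta$ (Theorem~\ref{T-frac}). One might hope that an upper bound on the capacity of balls could replace the cutoff condition. We show that it cannot, even on an Ahlfors regular space (Remark~\ref{R-cap}).

Section~\ref{S-exist} is about the converse. Under doubling, reverse doubling and a heat kernel upper bound, \eqref{voltest} is also necessary for uniqueness. Under the standing assumptions of \cite{BL} we remove superlinearity as well (Theorem~\ref{T-exact}): for every continuous non-decreasing $f$ that vanishes only at $0$, a positive supersolution exists if and only if
\[
\int f(ag)\,d\mu<\infty\ \text{ for some }a>0,\qquad\text{where }\ g(x)\simeq\int_{1+d(o,x)}^\infty\frac{F(r)}{V(r)}\,\frac{dr}r<\infty .
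\]
The same condition holds for exterior domains. We treat exterior domains only for strongly local forms, and we do not address the Faber--Krahn type inequalities of \cite{BL}.

As in \cite{GSV,GHHS,Cheng}, we compare an upper bound for an integral of a Green potential with a geometric lower bound. The upper bound comes from a Picone type inequality and adapts ideas from \cite{BC,GV,GSV}. The new ingredient is the lower bound, Lemma~\ref{L-key}. It combines Maz'ya's truncation method \cite{Maz} with an iteration over shrinking balls in the manner of De Giorgi, and uses a different cutoff function at each level.

The plan of the article is as follows. Section~\ref{S-prelim} fixes the setting and proves the level set estimates. The uniqueness theorems are in Section~\ref{S-uni}. The existence theorem and the exact criteria are in Section~\ref{S-exist}.

\section{Preliminaries and level set estimates}\label{S-prelim}

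\subsection{Dirichlet forms and cutoff functions}
Let $(\cX,d)$ be a locally compact separable metric space with relatively compact balls, $\mu$ a Radon measure of full support, and $(\cE,\cF)$ a regular Dirichlet form on $L^2(\cX,\mu)$. Our references for the general theory are \cite{FOT,CF}. We write $\cE(v)=\cE(v,v)$, $\cE_\lambda=\cE+\lambda(\cdot,\cdot)$ and $\cF_b=\cF\cap L^\infty$. The semigroup, resolvent and Green operator are $P_t$, $R_\lambda$ and $G=\int_0^\infty P_t\,dt$.

For an open set $D$, let $\cF^0(D)$ be the closure of $\cF\cap C_0(D)$ in $\cF$, where $C_0$ denotes continuous functions of compact support. The corresponding resolvent and Green operator are $R^D_\lambda$ and $G^D$. The exit time from $D$ and the hitting time of $S$ for the Hunt process $X_t$ are $\tau_D$ and $\sigma_S$. Inequalities between functions and suprema of functions are understood $\mu$-a.e. We fix $o\in\cX$ and put $V(x,r)=\mu(B(x,r))$ and $V(r)=V(o,r)$. The symbol $\int^\infty$ refers to convergence or divergence at infinity.

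For $\lambda>0$ and a Borel set $S\Subset D$ let
\[
\cp_\lambda(S,D)=\inf\{\cE_\lambda(\psi):\psi\in\cF^0(D),\ \psi\ge1\text{ on }S\},
\]
and let $e^{\lambda,D}_S$ be the minimizer. We omit $D$ when $D=\cX$, and set $\cp(S)=\lim_{\lambda\downarrow0}\cp_\lambda(S)$. The function $e=e_S^{\lambda,D}$ satisfies $0\le e\le1$ and $e=1$ on $S$. Moreover $\cE_\lambda(e,\psi)\ge0$ for every $\psi\in\cF^0(D)$ that is non-negative on $S$. Applying this to $(\sup_S\psi)e-\psi$ gives
\begin{equation}\label{eq-mass}
\cE_\lambda(e,\psi)\le\cp_\lambda(S,D)\,\sup_S\psi,\qquad \psi\in\cF^0(D)\cap L^\infty .
\end{equation}
If $\eta\ge0$ is bounded and vanishes off $S$, and $R_\lambda\eta\le a$ on $S$, then
\begin{equation}\label{eq-dom}
R_\lambda\eta\le a\,e^\lambda_S\le a\quad\text{on }\cX .
\end{equation}
Indeed, $\psi=(R_\lambda\eta-ae_S^\lambda)_+$ vanishes on $S$, so $\cE_\lambda(\psi)\le\cE_\lambda(R_\lambda\eta-ae_S^\lambda,\psi)\le0$.

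The time scale is an increasing function $F:(0,\infty)\to(0,\infty)$ such that, for some $0<\beta'\le\beta$,
\begin{equation}\label{eq-F}
C^{-1}(R/r)^{\beta'}\le F(R)/F(r)\le C(R/r)^\beta,\qquad 0<r\le R .
\end{equation}
The following three conditions involve only large balls centred at $o$. None is assumed unless stated.
\begin{itemize}
\item[\EF] For a.e.\ $x$ we have $\liminf_{r\to\infty}F(r)^{-1}\Exp_x\tau_{B(o,r)}>0$.
\item[\CF] There are $C,\gamma\ge0$ and $r_*$ such that, for all $r\ge r_*$, $\eps\in(0,1)$ and $v\in\cF_b$, some $\phi\in\cF$ with $\Ind_{B(o,r)}\le\phi\le\Ind_{B(o,2r)}$ satisfies
\[
\cE(v^2,\phi)\le\eps\,\cE(v)+\frac{C\eps^{-\gamma}}{F(r)}\,\|v\|_2^2 .
\]
\item[\CapF] For all large $r$ we have $\cp_{1/F(r)}(B(o,r))\le CV(2r)/F(r)$.
\end{itemize}
Condition \CapF{} holds if some $\phi\in\cF$ with $\Ind_{B(o,r)}\le\phi\le\Ind_{B(o,2r)}$ has $\cE(\phi)\le CV(2r)/F(r)$.

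Here are two classes of examples, both without killing part. Let $\Gamma(\phi)$ be the energy measure of $\phi$, including its jump part and normalized to have mass $\cE(\phi)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-CS}
\cE(v^2,\phi)\le2\,\cE(v)^{1/2}\Big(\int v^2\,d\Gamma(\phi)\Big)^{1/2}.
\end{equation}
\begin{enumerate}
\item Suppose that $\phi=\min\{1,(3-2d(o,\cdot)/r)_+\}$ belongs to $\cF$ and $\Gamma(\phi)\le CF(r)^{-1}\mu$. Then \CF{} holds with $\gamma=1$ by \eqref{eq-CS}. Also \CapF{} holds, since $\cE(\phi)\le2\Gamma(\phi)(B(o,2r))$. With $F(r)=r^2$ this covers complete weighted manifolds, and locally finite graphs with a complete adapted path metric. It also covers jump forms whose domain contains the compactly supported Lipschitz functions and whose kernel satisfies $\int\min\{1,d(x,y)^2/r^2\}J(x,dy)\le C/F(r)$.

\item Suppose that $\cE$ is strongly local and satisfies the cutoff Sobolev inequality of Andres and Barlow \cite{AB} at $o$. That is, for $0<\rho\le R$ there is $\phi\in\cF\cap C_0(B(o,R+\rho))$, with $0\le\phi\le1$ and $\phi=1$ on $B(o,R)$, such that
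\[
\int_Uv^2\,d\Gamma(\phi)\le C\int_Ud\Gamma(v)+\frac{C}{F(\rho)}\int_Uv^2\,d\mu,\qquad U=B(o,R+\rho)\setminus B(o,R).
\]
By \eqref{eq-CS} localized to $U$, the right side, with a larger $C$, bounds $\cE(v^2,\phi)$. Average such cutoffs over $n\simeq1/\eps$ disjoint annuli of width $r/n$. This gives \CF{} with $\gamma=\beta$. Taking $v=1$ near $B(o,2r)$ gives \CapF.
\end{enumerate}

The next lemma replaces the chain rule.

\begin{lemma}\label{L-chain}
Let $\lambda\ge0$ and let $h,w,\psi\in\cF_b$ be non-negative.
\begin{itemize}
\item[(a)] If $\Lambda$ is Lipschitz and $\Lambda(0)=0$, then $\cE_\lambda(\Lambda(h))\le\cE_\lambda\big(h,\int_0^h\Lambda'(\xi)^2d\xi\big)$.
\item[(b)] If $\Pi$ is concave, $\Pi'$ is Lipschitz and $\Pi(0)=0$, then $\cE_\lambda(\Pi(h),\psi)\ge\cE_\lambda(h,\Pi'(h)\psi)$.
\item[(c)] Let $\vartheta$ be Lipschitz and non-decreasing with $\vartheta(0)=0$, and let $\Theta(z)=\int_0^z\xi\,\vartheta'(\xi)\,d\xi$. If $\delta>0$ and $z=h/(w+\delta)$, then $\cE_\lambda(w,\Theta(z))\le\cE_\lambda(h,\vartheta(z))$.
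\end{itemize}
\end{lemma}

\begin{proof}
All arguments of $\cE_\lambda$ above belong to $\cF_b$. Extend functions by $0$ to a cemetery point $\partial$. For $t>0$ there is a positive measure $J_t$ on $(\cX\cup\{\partial\})^2$ with
\[
t^{-1}(v-e^{-\lambda t}P_tv,\tilde v)=\iint(v(x)-v(y))(\tilde v(x)-\tilde v(y))\,J_t(dx,dy),
\]
and the left side tends to $\cE_\lambda(v,\tilde v)$ as $t\to0$; see \cite[Section 1.4]{FOT}. So it suffices to compare integrands. Let the subscripts $1,2$ denote values at $x,y$. Part (a) is the Cauchy--Schwarz inequality on the interval between $h_1$ and $h_2$. In (b) the difference of the integrands is
\[
\psi_1\big[\Pi(h_1)+\Pi'(h_1)(h_2-h_1)-\Pi(h_2)\big]+\psi_2\big[\Pi(h_2)+\Pi'(h_2)(h_1-h_2)-\Pi(h_1)\big]\ge0 .
\]
In (c) we may assume $z_1\ge z_2$, and the difference is
\[
\int_{z_2}^{z_1}\big[(w_1+\delta)(z_1-\xi)+(w_2+\delta)(\xi-z_2)\big]\vartheta'(\xi)\,d\xi\ge0 .\qedhere
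\]
\end{proof}

\subsection{Supersolutions}
Throughout, $f:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, and vanishes only at $0$. The potential $W$ is a positive, locally bounded Borel function. In \eqref{main} we have $W=1$.

\begin{definition}
Let $\Omega\subset\cX$ be open. A non-negative $u\in\cF_{\rm loc}\cap L^\infty_{\rm loc}(\cX)$ is a \emph{weak supersolution} of
\begin{equation}\label{eq-W}
-\Delta u\ge Wf(u)
\end{equation}
in $\Omega$ if $\cE(\chi u,\psi)\ge\int Wf(u)\psi\,d\mu$ whenever $0\le\psi\in\cF\cap C_0(\Omega)$, and $\chi\in\cF\cap C_0(\cX)$ satisfies $0\le\chi\le1$ and $\chi=1$ near the support of $\psi$. A Borel function $u:\cX\to[0,\infty)$ is an \emph{integral supersolution} in $\Omega$ if $u\ge G^\Omega(Wf(u))$ in $\Omega$.
\end{definition}

For strongly local forms $\chi$ plays no role, and the first notion is that of \cite{BL} without the requirement of continuity. For non-local forms it is implied by the usual notion, because non-negative functions with disjoint supports have non-positive mutual energy.

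\begin{lemma}\label{L-comp}
A weak supersolution $u$ in $\Omega$ is an integral supersolution in $\Omega$. If $S\Subset D\Subset\Omega$ and $u\ge a>0$ on $S$, then $u\ge a\,e_S^{\lambda,D}$.
\end{lemma}

\begin{proof}
Take $\chi=1$ near $\overline D$. By density, $\cE_\lambda(\chi u,\psi)\ge\int Wf(u)\psi\,d\mu$ for all $0\le\psi\in\cF^0(D)$. Let $h$ be $R^D_\lambda(Wf(u))$ or $ae^{\lambda,D}_S$, and put $\psi=(h-\chi u)_+\in\cF^0(D)$. In the first case $\cE_\lambda(h,\psi)=\int Wf(u)\psi\,d\mu$. In the second case $\psi=0$ on $S$, so $\cE_\lambda(h,\psi)=0$. In both cases $\cE_\lambda(\psi)\le\cE_\lambda(h-\chi u,\psi)\le0$, and hence $h\le u$. For the first assertion let $\lambda\downarrow0$ and $D\uparrow\Omega$.
\end{proof}

We call $f$ \emph{superlinear} if $f(t)/t^q$ is non-decreasing on $(0,1]$ for some $q>1$. Any other interval $(0,t_*]$ reduces to this one by rescaling $u$. For uniqueness it is of course enough that $f$ has a superlinear minorant. For superlinear $f$ we put
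\[
\omega(t)=f(t)/t\ \ (0<t\le1),\qquad\omega(t)=f(1)\,t^{q-1}\ \ (1<t\le\infty),\qquad\theta=\min\{1,(q-1)/2\}.
\]
For $f(t)=t^p$ and $q=p$ this gives $\omega(t)=t^{p-1}$. In general
\begin{equation}\label{eq-omega}
\omega(xt)\le x^{2\theta}\omega(t),\qquad 0<x\le1,\ t>0 .
\end{equation}

\subsection{Level set estimates}\label{S-level}
Let $f$ be superlinear. Fix a bounded, compactly supported $\eta\ge0$ with $m=\int\eta\,d\mu>0$. Choose $r_0$ so large that $\eta$ vanishes off $B(o,r_0)$, and that \CF{} and \CapF, when assumed, hold for $r\ge r_0$. Put
\[
B_k=B(o,2^kr_0),\qquad V_k=\mu(B_k),\qquad F_k=F(2^kr_0),\qquad A=2^{(\gamma+\beta+1)/\theta},
\]
with $\gamma=0$ if \CF{} is not assumed. The constants $c,C$ do not depend on $k$ or $\lambda$.

Our main estimate says that the potential of $\eta$ has a large level set at some height above $m/\cp_\lambda(B_k)$, up to a constant.

\begin{lemma}\label{L-key}
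Assume \CF. Let $k\ge1$, $0<\lambda\le1/F_k$ and $h=R_\lambda\eta$. If
\[
A^{-k}\|h\|_\infty\le t\le\frac{m}{6\cp_\lambda(B_k)},
\]
then there is $T\ge t$ with
\[
T\,\mu(h>T)\ge c\,m\,F_k\,(t/T)^\theta .
\]
\end{lemma}

\begin{proof}
Let $\Pi(\tau)=\int_0^\tau\min\{1,(2-\xi)_+\}\,d\xi$. This function is concave, and equals $\tau$ on $[0,1]$ and $3/2$ on $[2,\infty)$. For $0\le i\le k$ put
\[
t_i=A^it,\qquad h_i=t_i\Pi(h/t_i),\qquad\ell_i(\psi)=\cE_\lambda(h_i,\psi).
\]
Note that $h_k=h$. By Lemma~\ref{L-chain}(b), $\ell_i(\psi)\ge\int\eta\,\Pi'(h/t_i)\psi\,d\mu\ge0$ for $0\le\psi\in\cF_b$. So each $\ell_i$ is monotone on $\cF_b$.

We have $h_{i+1}-h_i=v_i^2$, where
\[
v_i=t_i^{1/2}\Lambda(h/t_i),\qquad\Lambda(\tau)=\big(A\Pi(\tau/A)-\Pi(\tau)\big)^{1/2}.
\]
The function $\Lambda^2$ vanishes on $[0,1]$ and, since $A\ge2$, equals $(\tau-1)^2/2$ on $[1,2]$. Its derivative lies in $[0,1]$, and on $[2A,\infty)$ it is a constant smaller than $2A$. Hence $(\Lambda')^2\le\frac12\Ind_{[1,2A]}$. Using Lemma~\ref{L-chain}(a) and $\cE_\lambda(h,\psi)=\int\eta\psi\,d\mu$, we get
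\[
\cE(v_i)\le Am,\qquad\|v_i\|_2^2\le2A\,t_i\,\mu(h>t_i).
\]

For $0\le i<k$ apply \CF{} to $v_i$, with $r=2^{k-i-1}r_0$ and $\eps=2^{-i}/(8A)$. We obtain $\phi_i$ with $\Ind_{B_{k-i-1}}\le\phi_i\le\Ind_{B_{k-i}}$. By \eqref{eq-F} and $\lambda\le1/F_k$, it satisfies
\begin{equation}\label{eq-step}
\ell_{i+1}(\phi_i)-\ell_i(\phi_i)=\cE_\lambda(v_i^2,\phi_i)\le2^{-i-3}m+\frac{C\,2^{(\gamma+\beta)i}}{F_k}\,t_i\,\mu(h>t_i).
\end{equation}
Since $\phi_{i+1}\le\phi_i$, we have $\ell_{i+1}(\phi_{i+1})\le\ell_{i+1}(\phi_i)$. So the left sides of \eqref{eq-step} add up to at least $\ell_k(\phi_{k-1})-\ell_0(\phi_0)$. Now $\ell_k(\phi_{k-1})=\int\eta\,\phi_{k-1}\,d\mu=m$, while \eqref{eq-mass} gives
\[
\ell_0(\phi_0)\le\ell_0(e^\lambda_{B_k})\le\tfrac32\,t\cp_\lambda(B_k)\le m/4 .
\]
Summing \eqref{eq-step}, we find
\[
\tfrac12\,mF_k\le C\sum_{i=0}^{k-1}2^{(\gamma+\beta)i}\,t_i\,\mu(h>t_i).
\]
Hence $t_i\,\mu(h>t_i)\ge c\,2^{-(\gamma+\beta+1)i}mF_k$ for some $i$. As $2^{-(\gamma+\beta+1)i}=(t/t_i)^\theta$, we can take $T=t_i$.
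\end{proof}

Different scales $k$ may produce the same height $T$. The next lemma shows that their contributions can still be added.

\begin{lemma}\label{L-sum}
Let $v\ge0$ satisfy $\int v\,\omega(v)\,d\mu<\infty$, and let $s\in(0,1]$, $b>0$ and $a_k>0$. Suppose that for every large $k$ either $a_k\le A^{-k}$, or there is $T_k\ge a_k$ with
\begin{equation}\label{eq-level}
T_k\,\mu(v>T_k)\ge b\,F_k^s\,(a_k/T_k)^\theta .
\end{equation}
Then $\sum_kF_k^s\,\omega(a_k/2)<\infty$.
\end{lemma}

\begin{proof}
If $a_k\le A^{-k}$, then $F_k^s\,\omega(a_k/2)\le C2^{\beta k}A^{-2\theta k}\le C2^{-k}$ by \eqref{eq-F} and \eqref{eq-omega}. Group the other large indices according to the integer $j$ with $2^j\le T_k<2^{j+1}$. Put $Z_j=2^j\mu(v>2^j)$ and $x_k=a_k/T_k\le1$. For $k$ in the $j$-th group, \eqref{eq-level} and \eqref{eq-omega} give
\[
x_k^\theta\le\min\Big\{1,\frac{2Z_j}{bF_k^s}\Big\},\qquad\omega(a_k/2)\le\omega(x_k2^j)\le x_k^{2\theta}\omega(2^j).
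\]
The lower bound in \eqref{eq-F} implies $\sum_kF_k^s\min\{1,Z/F_k^s\}^2\le CZ$ for every $Z>0$. So the $j$-th group contributes at most $CZ_j\,\omega(2^j)$. Finally,
\[
\sum_{j\in\mathbb Z}Z_j\,\omega(2^j)=\int\sum_{2^j<v}2^j\omega(2^j)\,d\mu\le2\int v\,\omega(v)\,d\mu<\infty .\qedhere
\]
\end{proof}

\section{Uniqueness of supersolutions}\label{S-uni}

We can now state the main result.

\begin{theorem}\label{T-main}
Let $f$ be superlinear, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] Condition \CF{} is satisfied, and
\[
\int^\infty F(r)\,\omega\Big(\frac{c}{\cp(B(o,r))}\Big)\frac{dr}r=\infty\quad\text{for every }c>0 .
\]
\item[(b)] Either \EF{} is satisfied, or both \CF{} and \CapF{} are, and
\[
\int^\infty F(r)\,\omega\Big(\frac{cF(r)}{V(r)}\Big)\frac{dr}r=\infty\quad\text{for every }c>0 .
\]
\end{itemize}
Then every integral supersolution of \eqref{main} in $\cX$, and hence every weak supersolution, vanishes a.e.

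Suppose in addition that $\cE$ is strongly local and irreducible, and that $\mu(\cX)=\infty$. Then, for any compact $K$, no weak supersolution of \eqref{main} in $\cX\setminus K$ is continuous and positive there.
\end{theorem}

For $0<s<1$, the operator $-(-\Delta)^s$ generates the subordinate regular Dirichlet form. Its Green operator is $G^{(s)}=c_s\int_0^\infty t^{s-1}P_t\,dt$, where $c_s^{-1}=\int_0^\infty t^{s-1}e^{-t}dt$. In the next theorem the hypotheses concern the original form.

\begin{theorem}\label{T-frac}
Assume \CF{} and \CapF. Let $f$ be superlinear, $0<s\le1$, and
\[
\int^\infty F(r)^s\,\omega\Big(\frac{cF(r)^s}{V(r)}\Big)\frac{dr}r=\infty\quad\text{for every }c>0 .
\]
Then every integral or weak supersolution of $(-\Delta)^su\ge f(u)$ in $\cX$ vanishes a.e.
\end{theorem}

We first show that a supersolution forces some Green potential to be integrable. This step uses no geometry, and we allow a potential $W$.

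\begin{lemma}\label{L-pic}
Let $f$ be superlinear, and let $u$ be an integral supersolution of \eqref{eq-W} in an open set $D$, with $u\le M$ on $S\subset D$. Let $h\in\cF^0(D)$ satisfy $0\le h\le\min\{u,1\}$. Suppose that, for some $\lambda>0$ and $m\ge0$,
\[
\cE_\lambda(h,\psi)\le m\sup_S\psi\qquad\text{for all }0\le\psi\in\cF^0(D)\cap L^\infty .
\]
Then $\int Wf(h)\,d\mu\le m\big(\frac q{q-1}+M\big)$.
\end{lemma}

\begin{proof}
Take a bounded integrable $\rho$ with $0\le\rho\le Wf(u)\Ind_D$, and put $w=R^D_\lambda\rho\le u$. First,
\begin{equation}\label{eq-first}
\int\rho h\,d\mu=\cE_\lambda(h,w)\le mM .
\end{equation}
Next, apply Lemma~\ref{L-chain}(c) in $\cF^0(D)$ with $\vartheta(z)=(\min\{z,1\}^{q-1}-\delta)_+\le1$ and $z=h/(w+\delta)$. Since $\Theta$ is non-decreasing,
\[
\int\rho\,\Theta\Big(\frac h{u+\delta}\Big)d\mu\le\int\rho\,\Theta(z)\,d\mu=\cE_\lambda(w,\Theta(z))\le\cE_\lambda(h,\vartheta(z))\le m .
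\]
As $\delta\downarrow0$, $\Theta(\xi)$ increases to $\frac{q-1}q\min\{\xi,1\}^q$. Letting also $\rho\uparrow Wf(u)\Ind_D$, here and in \eqref{eq-first}, we obtain
\[
\int_{\{u>0\}}Wf(u)\,(h/u)^q\,d\mu\le\frac{qm}{q-1},\qquad\int Wf(u)\,h\,d\mu\le mM .
\]
Where $0<u\le1$ we have $f(h)\le f(u)(h/u)^q$. Where $u>1$ we have $f(h)\le f(1)h\le f(u)h$. Where $u=0$ we have $f(h)=0$. The lemma follows.
\end{proof}

\begin{lemma}\label{L-int}
Let $f$ be superlinear, and suppose that one of the following holds.
\begin{itemize}
\item[(i)] There is a non-zero integral supersolution $u$ of \eqref{eq-W} in $\cX$.
\item[(ii)] The form is strongly local and irreducible, and it is transient or $\int W\,d\mu=\infty$. For some compact $K$ there is a weak supersolution $u$ of \eqref{eq-W} in $\cX\setminus K$ that is continuous and positive there.
\end{itemize}
Then there is a bounded, compactly supported $\eta\ge0$ with
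\[
\int\eta\,d\mu>0,\qquad G\eta\le1,\qquad\int Wf(G\eta)\,d\mu<\infty .
\]
\end{lemma}

\begin{proof}
(i) Choose $M\ge1$ and a bounded set $S\subset\{0<u\le M\}$ of positive measure. Put $\eta=M^{-1}\min\{Wf(u),1\}\Ind_S$. Then $G\eta\le u/M$. So $G\eta\le1$ on $S$, and hence everywhere by \eqref{eq-dom}. Apply Lemma~\ref{L-pic} with $D=\cX$, $h=R_\lambda\eta$ and $m=\int\eta\,d\mu$, and let $\lambda\downarrow0$.

(ii) Let $K\subset B(o,l)$, and for $n\ge l+3$ put
\[
U=B(o,l+2),\qquad S=\{l+1<d(o,\cdot)<l+2\},\qquad D_n=\{l<d(o,\cdot)<n\}.
\]
Choose $a\in(0,1]$ and $M$ with $a\le u\le M$ on $S$. By Lemma~\ref{L-comp} and \eqref{eq-mass}, Lemma~\ref{L-pic} applies in $D_n$ to $h=ae_S^{\lambda,D_n}$. For $\lambda\le1$ we can take $m=\cp_1(S,D_{l+3})$, which does not depend on $n$ or $\lambda$.

By \cite[Sections 4.2 and 4.4]{FOT},
\[
e_S^{\lambda,D_n}(x)=\Exp_x[e^{-\lambda\sigma_S};\,\sigma_S<\tau_{D_n}].
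\]
The paths are continuous, so a path starting outside $U$ enters $U$ through $S$. Thus, off $U$, this function increases to $\pi(x)=\Prob_x(\sigma_U<\infty)$ as $n\to\infty$ and $\lambda\downarrow0$. Since $W$ is bounded on $U$, we conclude that $\int Wf(a\pi)\,d\mu<\infty$.

An irreducible form is recurrent or transient. In the recurrent case $\pi=1$ by \cite[Theorem 3.5.6]{CF}, so $\int W\,d\mu<\infty$, which is excluded. Hence the form is transient and $G\Ind_U<\infty$ a.e. Choose $L$ such that $E=U\cap\{G\Ind_U\le L\}$ has positive measure, and put $\eta=(a/L)\Ind_E$. Applying \eqref{eq-dom} first on $E$ and then on $U$ gives $G\eta\le a\pi$. This $\eta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Suppose that one of the two conclusions fails. Take $\eta$ from Lemma~\ref{L-int} with $W=1$, and use the notation of Section~\ref{S-level}. The function $v=G\eta\le1$ satisfies $\int v\,\omega(v)\,d\mu<\infty$.

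Assume (a). By \eqref{eq-mass}, $m=\cE_\lambda(R_\lambda\eta,e^\lambda_{B_k})\le\cp_\lambda(B_k)$, so $\cp(B_k)>0$. Put $a_k=m/(12\cp(B_k))$. For each $k\ge1$ choose $\lambda\le1/F_k$ with $\cp_\lambda(B_k)\le2\cp(B_k)$. If $a_k>A^{-k}$, then Lemma~\ref{L-key} applies with $t=a_k$. Since $v\ge R_\lambda\eta$, it gives \eqref{eq-level} with $s=1$. By Lemma~\ref{L-sum},
\[
\sum_kF_k\,\omega\Big(\frac{m}{24\cp(B_k)}\Big)<\infty .
\]
For $2^kr_0\le r\le2^{k+1}r_0$ we have $F(r)\le CF_k$ and $\cp(B(o,r))\ge\cp(B_k)$. So the integral in (a) converges for $c=m/24$, a contradiction.

Assume (b) with \CF{} and \CapF. Then $\cp(B(o,r))\le CV(2r)/F(r)$ for large $r$. By \eqref{eq-F} and the substitution $r\mapsto2r$, the divergence in (b) implies that in (a).

Finally assume (b) with \EF. By symmetry of $G$ and Fatou's lemma there is $b_1>0$ such that, for large $k$,
\[
\int_{B_k}v\,d\mu=\int\eta\,G\Ind_{B_k}\,d\mu\ge\int\eta(x)\,\Exp_x\tau_{B_k}\,d\mu(x)\ge2b_1F_k .
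\]
Put $a_k=b_1F_k/V_k$. Then
\[
b_1F_k\le\int_{\{v>a_k\}}v\,d\mu\le2\sum_{i\ge0}2^ia_k\,\mu(v>2^ia_k).
\]
Hence $2^ia_k\,\mu(v>2^ia_k)\ge c\,2^{-\theta i}F_k$ for some $i$. This is \eqref{eq-level} with $s=1$ and $T_k=2^ia_k$. Lemma~\ref{L-sum} gives $\sum_kF_k\,\omega(b_1F_k/(2V_k))<\infty$. By \eqref{eq-F} and the monotonicity of $V$, the integral in (b) converges for small $c$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-frac}]
Suppose there is a non-zero supersolution. Lemmas~\ref{L-comp} and~\ref{L-int}(i), applied to the subordinate form, give $\eta$ such that $v=G^{(s)}\eta\le1$ and $\int v\,\omega(v)\,d\mu<\infty$.

Fix $k\ge1$, and put $\lambda=1/F_k$, $h=R_\lambda\eta$ and $\kappa=c_sF_k^{s-1}$. Since $t^{s-1}\ge\lambda^{1-s}e^{-\lambda t}$ for all $t>0$, we have $v\ge\kappa h$. By \CapF{} there is $c_1>0$, independent of $k$, such that
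\[
t:=c_1F_k/V_{k+1}\le m/(6\cp_\lambda(B_k)).
\]
Put $a_k=\kappa t=c_1c_sF_k^s/V_{k+1}$. If $a_k>A^{-k}$, then $t\ge A^{-k}\|h\|_\infty$. Let $T$ be given by Lemma~\ref{L-key}. Then $T_k=\kappa T$ satisfies
\[
T_k\,\mu(v>T_k)\ge\kappa T\,\mu(h>T)\ge c\,F_k^s\,(a_k/T_k)^\theta .
\]
Lemma~\ref{L-sum} gives $\sum_kF_k^s\,\omega(a_k/2)<\infty$. Comparing the $k$-th term with the integral over $[2^{k+1}r_0,2^{k+2}r_0]$, we contradict the hypothesis.
\end{proof}

These results relate to earlier work as follows.
\begin{itemize}
\item For $p>1$, the hypothesis of \cite[Theorem 4.1]{BL} gives $F(r)^p/V(r)^{p-1}\to\infty$ along a sequence, and this implies \eqref{voltest}. The lower exit time bound of \cite{BL} implies \EF, because $B(x,r/2)\subset B(o,r)$ for large $r$. So that theorem follows from Theorem~\ref{T-main}(b) without any of its other assumptions. The critical case $V(r)\simeq F(r)^{p/(p-1)}$ is now included.

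\item Take $F(r)=r^2$ and $f(t)=t^p$ on a complete manifold or a graph. Then Theorem~\ref{T-main}(b) is the test \eqref{GSVtest} of \cite{QS,GHHS}, and Theorem~\ref{T-frac} is the test of \cite{Cheng}. On graphs, Theorem~\ref{T-main}(a) corresponds to the capacity test of \cite{GHHS}. General $f$ gives more. For instance, on every complete manifold with $V(r)\le Cr^n$ for large $r$, where $n>2$, uniqueness holds if $f(t)=t^{n/(n-2)}/\log(e/t)$ on $(0,1]$.
\end{itemize}

\begin{remark}\label{R-cap}
Condition \CF{} cannot be dropped from Theorem~\ref{T-main}, even if the space is Ahlfors regular and the capacity bound holds for all balls. Let $\cX=\mathbb Z^3\times\mathbb Z$, with the $\ell^\infty$ metric and counting measure, so that $V(x,r)\simeq r^4$ for $r\ge1$. With $0<b_n\le2^{-|n|}$, let
\[
\cE(v)=\sum_n2^{-|n|}\,\cE_{\mathbb Z^3}(v(\cdot,n))+\sum_nb_n\big(v(0,n+1)-v(0,n)\big)^2,
\]
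where $\cE_{\mathbb Z^3}$ is the standard form. The Lipschitz cutoff of any ball of radius $r\ge1$ has energy at most $Cr\simeq V(x,r)/r^3$. So the capacity bound holds with $F(r)=r^3$, and \eqref{voltest} holds for $p\le4$.

For $p>3$, however, there is a bounded positive $w$ on $\mathbb Z^3$ with $-\Delta w\ge2w^p$; see \cite{GHHS}. Put $u(x,n)=2^{-|n|/(p-1)}w(x)$. The first part of $\cE$ contributes at least $2u^p$ to $-\Delta u$. The second part acts only at the points $(0,n)$, where it contributes at least $-(b_n+b_{n-1})\|w\|_\infty$. If the $b_n$ are small enough, then $-\Delta u\ge u^p$ on $\cX$.
\end{remark}

\begin{remark}
One cannot allow $q=1$ in Theorem~\ref{T-main}. On hyperbolic space, $-\Delta u\ge\lambda u$ has a positive solution for small $\lambda>0$. Yet $\omega\equiv\lambda$, so both integrals diverge.
\end{remark}

\section{Existence of supersolutions}\label{S-exist}

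We now ask when the tests are necessary. We use the following conditions.
\begin{itemize}
\item[(VD)] $V(x,2r)\le CV(x,r)$ for all $x$ and $r>0$.
\item[(RVD)] $V(x,R)\ge c(R/r)^{\alpha_1}V(x,r)$ for all $x$ and $1\le r\le R$, with some $\alpha_1>0$.
\item[(U)] A heat kernel exists, and $p_t(x,y)\le C/V(x,\rho)$ whenever $\rho\ge1$ and either $t\ge F(\rho)$ or $d(x,y)\ge\rho$.
\end{itemize}
Under (VD), both sub-Gaussian and stable-like upper bounds imply (U).

From now on $B_k=B(o,2^k)$, $V_k=\mu(B_k)$ and $F_k=F(2^k)$ for $k\ge0$, and $B_k=\emptyset$ for $k<0$. Define
\[
g_k=\sum_{j\ge k}\frac{F_j}{V_j},\qquad g=g_k\ \text{ on }B_k\setminus B_{k-1},\qquad I(a)=\int f(ag)\,d\mu .
\]
In the next theorem $f$ need not be superlinear.

\begin{theorem}\label{T-exist}
Assume \textup{(VD)} and \textup{(U)}. If $g_0<\infty$ and $I(a)<\infty$ for some $a>0$, then \eqref{main} has a bounded positive weak supersolution in $\cX$.
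\end{theorem}

The role of superlinearity is taken over by the distribution function $N(t)=\mu(g>t)$.

\begin{lemma}\label{L-N}
Assume \textup{(VD)} and $g_0<\infty$. There is $q_0>1$ such that
\[
N(t/b)\ge c\,b^{q_0}N(t),\qquad t>0,\ b\ge1 .
\]
Consequently $I(a/b)\le Cb^{-q_0}I(a)$.
\end{lemma}

\begin{proof}
Choose $\alpha\ge\beta'$ with $V_k/V_i\le C2^{\alpha(k-i)}$ for $i\le k$, and put $\eps=\beta'/(2\alpha)$. For $j\le i<k$, \eqref{eq-F} gives
\[
\frac{F_i}{V_i}\le C\,2^{-\beta'(k-i)/2}\Big(\frac{V_i}{V_k}\Big)^{\eps}\frac{F_k}{V_i}\le C\,2^{-\beta'(k-i)/2}\Big(\frac{V_k}{V_j}\Big)^{1-\eps}g_k .
\]
Summing over $i$, we get $g_j\le C(V_k/V_j)^{1-\eps}g_k$ for $j\le k$.

If $t\ge g_0$, then $N(t)=0$. Otherwise let $g_{j+1}\le t<g_j$ and $g_{k+1}\le t/b<g_k$. Then $N(t)=V_j$, $N(t/b)=V_k\ge cV_{k+1}$, and $b\le g_j/g_{k+1}$. This proves the first claim with $q_0=1/(1-\eps)$. The second follows from $I(a)=\int_0^\infty N(t/a)\,df(t)$.
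\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-exist}]
We follow the usual construction of a small supersolution; compare \cite{KV,GSV}. Let $x\in B_k\setminus B_{k-1}$. By (U) and (VD), $p_t(x,y)\le C/V_j$ if $j\ge k$ and $t\ge F_j$. Hence
\begin{equation}\label{eq-upper}
\int_{F_k}^\infty p_t(x,y)\,dt\le Cg_k\ \text{ for all }y,\qquad p_t(x,y)\le C/V_k\ \text{ for all }t>0,\ y\in B_{k-2},
\end{equation}
where the second bound uses $d(x,y)\ge2^{k-2}$.

For $0<\delta\le a$ put $w=f(\delta g)$, so that $\int w\,d\mu=I(\delta)$. Let $i=\max\{k-1,0\}$. Off $B_{k-2}$ we have $w\le f(\delta g_i)\le I(\delta)/V_i$. Together with \eqref{eq-upper}, this gives $P_tw(x)\le CI(\delta)/V_k$ for all $t$. Therefore
\[
Gw(x)\le CI(\delta)\Big(\frac{F_k}{V_k}+g_k\Big)\le CI(\delta)\,g(x).
\]
By Lemma~\ref{L-N}, $I(\delta)=o(\delta)$. So for small $\delta$ the function $u=Gw$ satisfies $0<u\le\delta g$, and hence $f(u)\le w$.

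Since $w>0$ and $\int w\,Gw\,d\mu<\infty$, the form is transient, $u$ lies in the extended Dirichlet space, and $\cE(u,\psi)=\int w\psi\,d\mu$ for $\psi\in\cF$; see \cite[Theorem 1.5.4]{FOT}. As $u$ is bounded, $u\in\cF_{\rm loc}$. For $\chi$ and $\psi$ as in the definition of a weak supersolution we have $\cE((1-\chi)u,\psi)\le0$. Thus $\cE(\chi u,\psi)\ge\int f(u)\psi\,d\mu$.
\end{proof}

\begin{corollary}\label{C-iff}
Assume \textup{(VD)}, \textup{(RVD)}, \textup{(U)} and \EF. Let $f$ be superlinear, with $f(2t)\le Cf(t)$ for $t\le1/2$. Then $0$ is the only weak supersolution of \eqref{main} in $\cX$ if and only if
\[
\int^\infty F(r)\,\omega\Big(\frac{F(r)}{V(r)}\Big)\frac{dr}r=\infty .
\]
In particular, for $f(t)=t^p$ with $p>1$, uniqueness is equivalent to \eqref{voltest}.
\end{corollary}

\begin{proof}
Let $\tilde f(t)=t\,\omega(t)$. There is $P$ with $\tilde f(bt)\le Cb^P\tilde f(t)$ for $b\ge1$ and $t>0$. So the constant $c$ in Theorem~\ref{T-main}(b) is irrelevant, and divergence implies uniqueness.

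If the integral converges, then $\sum_jV_j\tilde f(y_j)<\infty$, where $y_j=F_j/V_j$. With $\kappa=\alpha_1/(2P)$ we have $g_k\le C\sup_{j\ge k}2^{\kappa(j-k)}y_j$. Hence, by (RVD),
\[
\sum_kV_k\tilde f(g_k)\le C\sum_k\sum_{j\ge k}V_k\,2^{\alpha_1(j-k)/2}\tilde f(y_j)\le C\sum_jV_j\tilde f(y_j)<\infty .
\]
Thus $g_0<\infty$ and $I(a)<\infty$ for small $a$, and Theorem~\ref{T-exist} applies.
\end{proof}

Finally we return to the standing assumptions of \cite{BL}, which we call (BL). They are: strong locality; volume doubling and reverse doubling at all scales; the elliptic Harnack inequality; and $\Exp_x\tau_{B(x,r)}\simeq F(r)$ for all $r>0$ and all $x$ outside a properly exceptional set, where $F$ is continuous and strictly increasing and $\beta'>1$.

Let $\cR=F^{-1}$. By \cite[Theorem 3.14]{GH}, quoted as \cite[Theorem 2.1]{BL}, under (BL) there is a continuous heat kernel with
\begin{equation}\label{eq-HK}
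p_t(x,y)\le\frac{C\,e^{-c\,d(x,y)/\cR(t)}}{V(x,\cR(t))},\qquad p_t(x,y)\ge\frac{c}{V(x,\cR(t))}\ \text{ if }d(x,y)\le c\,\cR(t).
\end{equation}
The first bound is a weakened form of the sub-Gaussian bound stated there. With (VD) it implies (U). The second bound implies irreducibility. For $x,y\in B_k$ it can be integrated over $t\ge F(C2^k)$. By \eqref{eq-F} and (VD), this shows that the Green function satisfies
\begin{equation}\label{eq-Glow}
G(x,y)\ge c\,\min\{g(x),g(y)\}.
\end{equation}

\begin{theorem}\label{T-exact}
Assume \textup{(BL)}. Let $f$ be continuous and non-decreasing, and vanish only at $0$. The following are equivalent.
\begin{itemize}
\item[(i)] \eqref{main} has a continuous positive weak supersolution in $\cX$.
\item[(ii)] For some compact $K$, \eqref{main} has a weak supersolution in $\cX\setminus K$ that is continuous and positive there.
\item[(iii)] $g_0<\infty$, and $\int f(ag)\,d\mu<\infty$ for some $a>0$.
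\end{itemize}
\end{theorem}

\begin{proof}
Assume (iii), and let $u=Gw$ be as in the proof of Theorem~\ref{T-exist}. By \eqref{eq-HK}, $P_tu$ is continuous. Since $\|u-P_tu\|_\infty\le t\|w\|_\infty$, so is $u$. It is positive everywhere by \eqref{eq-Glow}. This gives (i), and (i) clearly implies (ii).

Assume (ii), with supersolution $u$ in $\Omega=\cX\setminus K$. Note that $\mu(\cX)=\infty$ by (RVD). Apply Lemma~\ref{L-int}(ii) to the superlinear minorant $\min\{t,1\}^2f(t)$. It gives $\eta\ne0$ with $G\eta\le1$, so $g_0<\infty$ by \eqref{eq-Glow}.

\emph{Step 1: the Green operator of $\Omega$.} Let $K\subset B_l$. By \eqref{eq-upper}, $G(x,z)\le Cg(x)$ for $z\in B_l$ and $x\notin B_{l+1}$. For bounded, compactly supported $\rho\ge0$ and a.e.\ $x\in\Omega$, the strong Markov property gives
\[
G^\Omega\rho(x)=G\rho(x)-\Exp_x[G\rho(X_{\sigma_K});\,\sigma_K<\infty].
\]
Take $\rho=\Ind_{B_l}$. Since $G\Ind_{B_l}\ge c$ on $K$, we get $\Prob_x(\sigma_K<\infty)\le Cg(x)$ for $x\notin B_{l+1}$. Now let $n>l$, let $\rho$ vanish on $B_n$, and let $x\notin B_n$. By \eqref{eq-Glow},
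\[
G^\Omega\rho(x)\ge\int\big(c\min\{g(x),g(y)\}-Cg(x)g(y)\big)\rho(y)\,d\mu(y).
\]
Off $B_n$ we have $g(x)g(y)\le g_n\min\{g(x),g(y)\}$, and $g_n\to0$. So for a large $n$, which we fix, Lemma~\ref{L-comp} yields
\begin{equation}\label{eq-ext}
u\ge c\,g_k\int_{B_k\setminus B_n}f(u)\,d\mu\quad\text{on }B_k\setminus B_n,\qquad k>n .
\end{equation}

\emph{Step 2: a radial minorant.} Choose $k_1>n$ with $\mu(B_{k_1}\setminus B_n)>0$. For $k\ge k_1$ let $M_k$ be the essential infimum of $u$ on $B_k\setminus B_n$. This sequence is positive and non-increasing. Define $v=M_{k_1}$ on $B_{k_1}$ and $v=M_k$ on $B_k\setminus B_{k-1}$ for $k>k_1$. Put $S_k=\int_{B_k}f(v)\,d\mu$.

We have $v\le u$ off $B_n$, and $v$ is constant on $B_{k_1}$. Hence $S_k\le C\int_{B_k\setminus B_n}f(u)\,d\mu$, and \eqref{eq-ext} gives
\begin{equation}\label{eq-M}
M_k\ge c_1S_k\,g_k,\qquad k\ge k_1 .
\end{equation}
In particular $M_k\ge c_1F_kf(M_k)$, so $M_k\to0$.

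\emph{Step 3: a differential inequality.} Put $a=c_1S_{k_1}$, $t_1=M_{k_1}$ and
\[
Y(t)=\int_t^{t_1}\mu(v>\xi)\,df(\xi),\qquad0<t<t_1 .
\]
Given $t$, choose $k\ge k_1$ with $M_{k+1}\le t<M_k$. Then $\{v>t\}=B_k$ and $Y(t)\le S_k$. So $b=S_{k+1}/S_{k_1}$ satisfies $b\ge1$ and $b\ge c(1+Y(t))$. Off $B_k$, \eqref{eq-M} gives $g\le g_{k+1}\le t/(ab)$. By Lemma~\ref{L-N},
\[
\mu(v>t)\ge N\big(t/(ab)\big)\ge c\,(1+Y(t))^{q_0}N(t/a).
\]
The function $Y$ is continuous and $-dY=\mu(v>t)\,df(t)$. Therefore
\[
\int_0^{t_1}N(t/a)\,df(t)\le C\int_0^\infty\frac{dy}{(1+y)^{q_0}}<\infty .
\]
Since $N(t/a)$ is bounded for $t\ge t_1$ and vanishes for $t\ge ag_0$, we conclude that $I(a)<\infty$.
\end{proof}

For inequalities with a potential we obtain the following.

\begin{corollary}\label{C-pot}
Assume \textup{(BL)} and $g_0<\infty$. Let $f$ be superlinear, and suppose that $\int Wf(ag)\,d\mu=\infty$ for every $a>0$. Then, for any compact $K$, no weak supersolution of \eqref{eq-W} in $\cX\setminus K$ is continuous and positive there.
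\end{corollary}

\begin{proof}
The form is transient by \eqref{eq-upper}. If such a supersolution existed, Lemma~\ref{L-int}(ii) would give $\int Wf(G\eta)\,d\mu<\infty$. But $G\eta\ge ag$ for some $a>0$ by \eqref{eq-Glow}.
\end{proof}

We close with three comparisons.
\begin{itemize}
\item Corollary~\ref{C-pot} contains \cite[Theorem 4.3]{BL} for $p>1$. There $f(t)\ge c\min\{t,1\}^p$, the set $\cX\setminus K$ is connected, and the first step of the proof shows that a non-zero supersolution is positive. The hypothesis on the potential in \cite{BL} implies
\[
\big(F(r)/V(r)\big)^p\int_{B(o,2r)}W\,d\mu\to\infty .
\]
This forces $\int Wg^p\,d\mu=\infty$, which is all that we need.

\item Assume (BL) with $V(r)\simeq r^\alpha$ for large $r$ and $F(r)=r^\beta$, where $\alpha>\beta$. Then $N(t)\simeq t^{-\alpha/(\alpha-\beta)}$ for small $t$, and Theorem~\ref{T-exact} says that positive supersolutions exist if and only if
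\[
\int_0^1f(t)\,t^{-1-\alpha/(\alpha-\beta)}\,dt<\infty .
\]
In $\mathbb R^n$ this is the condition of \cite{AGQ}, where $f$ need not be monotone.

\item For power nonlinearities on manifolds with two-sided Green function or heat kernel bounds, the equivalence in Corollary~\ref{C-iff} is due to \cite{GSV} for the Laplacian and to \cite{GHS} for its fractional powers. Corollary~\ref{C-iff} assumes no lower bound on the heat kernel and no Harnack inequality.
\end{itemize}

\end{document}
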